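\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{Im}


\begin{document}

\title[A Short Proof of an MHD Stability Threshold]{A Short Proof of the Sobolev
Stability Threshold for the 2D MHD Equations with Horizontal Magnetic Dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knobel and Zillinger proved that Couette flow in a constant magnetic field is
stable under Sobolev perturbations of size $\mu^{3/2}$, for the 2D MHD equations
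with viscosity $\mu$ and purely horizontal resistivity $\mu$. We derive their
theorem from a single energy inequality, whose nonlinear part uses only one
product estimate and one commutator estimate. The proof works in $H^N$ for all
$N>2$. With a different choice of weights it also allows perturbations of
size $\mu$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A viscous, conducting fluid whose magnetic field diffuses only horizontally is
described by the magnetohydrodynamics (MHD) equations
\begin{align*}
  \p_t V+V\cdot\nabla V+\nabla\Pi&=\mu\Delta V+B\cdot\nabla B,\\
  \p_t B+V\cdot\nabla B&=\mu\p_x^2B+B\cdot\nabla V,\\
  \nabla\cdot V=\nabla\cdot B&=0,
\end{align*}
which we pose on $\T\times\R$ with $\T=\R/2\pi\Z$. We consider solutions close to
the equilibrium $V_s=ye_1$, $B_s=\alpha e_1$ and follow them along the shear:
\[
  (v,b)(t,x,y)=(V-V_s,B-B_s)(t,x+ty,y).
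\]
With $\p_y^t=\p_y-t\p_x$, $\nabla_t=(\p_x,\p_y^t)$ and
$\Delta_t=\nabla_t\cdot\nabla_t$, the perturbation solves
\begin{align}\label{eq:mhd}
\begin{split}
  \p_t v+v_2e_1+\nabla_t\pi&=\mu\Delta_t v+\alpha\p_x b+F,\\
  \p_t b-b_2e_1&=\mu\p_x^2b+\alpha\p_x v+G,\\
  \nabla_t\cdot v=\nabla_t\cdot b&=0,
\end{split}
\end{align}
where $F=b\cdot\nabla_t b-v\cdot\nabla_t v$ and
$G=b\cdot\nabla_t v-v\cdot\nabla_t b$. An exponent $\gamma$ is called a
\emph{stability threshold} in $H^N$ if, for small $\mu$, data of size
$\eps\le c_0\mu^\gamma$ lead to solutions of size $O(\eps)$ for all time.
Optimality of $\gamma$ is not part of this notion.

For the Navier--Stokes equations, the thresholds $\frac12$ and $\frac13$ were
obtained in \cite{BVW} and \cite{MZ}. For the MHD equations the known results
depend on the form of the magnetic dissipation.
\begin{itemize}
\item Full dissipation was treated by Liss \cite{Liss} in three dimensions, and
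  in two dimensions by Dolce \cite{Dolce}, Knobel \cite{Knobel} and Wang and
  Zhang \cite{WZ}, among others. Wu, Yu and Zhu \cite{WYZ} recently reached the
  exponent $\frac13$.
\item For purely vertical dissipation, Liang, Wu and Zhai \cite{LWZ} obtained the
  exponent $\frac12$.
\item Without resistivity there is norm inflation \cite{KZ,DKZ}.
\item For purely horizontal resistivity, Knobel and Zillinger \cite{KZ} obtained
  the exponent $\frac32$. Here the dissipation gives no control of $\p_y^tb$, so
  the results of the first two items do not apply. We know of no other proof in
  this case.
\end{itemize}

The purpose of this article is a short proof of the following theorem. For
$N\ge6$ it is the main result of Knobel and Zillinger \cite[Theorem~2]{KZ}.

\begin{theorem}\label{thm:main}
Let $\alpha>\frac12$ and $N>2$ be given. There is $c_0>0$ such that, for all
$0<\mu\le1$ and all divergence-free data with
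\[
  \|(v,b)_{in}\|_{H^N}=\eps\le c_0\mu^{\frac32},
\]
the system \eqref{eq:mhd} has a unique global solution in $L^\infty_{loc}H^N$, and
\begin{align}\label{eq:bounds}
\begin{split}
  \|v\|_{L^\infty H^N}+\mu^{\frac12}\|\nabla_t v\|_{L^2H^N}&\lesssim\eps,\\
  \|b\|_{L^\infty H^N}+\mu^{\frac12}\|\p_x b\|_{L^2H^N}&\lesssim\eps.
\end{split}
\end{align}
\end{theorem}

As in \cite{KZ}, $N$ is fixed before the constants are chosen. The range
$\mu\le1$ contains the regime $\mu\ll1$ of \cite[Definition~1.1]{KZ}.

The proof in \cite{KZ} couples two bootstrap estimates at different levels of
regularity. It treats the four quadratic terms one by one, and splits
$v\cdot\nabla_tb$ into transport, reaction and remainder parts, with further
subcases. Two choices make these steps unnecessary.
\begin{itemize}
\item We put the time decay inside the Sobolev weight and use
  $(1+e^{2\lambda t}k^2+\xi^2)^{N/2}$ with $\lambda\approx\mu$. At each time this
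  is the usual weight after a dilation in $x$, so the usual product and
  commutator estimates hold. Moreover, $\p_y^t$ counts as $\lambda^{-1}$ times one
  derivative, uniformly in $t$. This replaces the second energy and the analysis
  of the reaction terms.
\item We symmetrize the linear problem by a matrix $S$ that tends to the identity
  both long before and long after the critical time. Then $S-I$ absorbs the
  derivative $\p_y^t$, and $S$ never has to be commuted with the nonlinearity.
  This replaces the analysis of the transport terms.
\end{itemize}
The other ingredients are known. The unknowns below are those of \cite{KZ}. A
mixed term in the energy is used in \cite{KZ,Dolce}, and earlier for stratified
flows in \cite{BCD}. Weights of the form $\exp(-C\arctan(t-\xi/k))$ are standard
for shear flows \cite{Zil,BVW} and are a variant of Alinhac's ghost weight
\cite{Ali}. Exponential factors on the non-zero modes, placed outside the Sobolev
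weight, appear in \cite{KZ,LWZ,WYZ}. Our commutator bound is an elementary
estimate of Kato--Ponce type \cite{KP}. We prove all the estimates that we use.

We now introduce the unknowns. Let $\zeta=(k,\xi)\in\Z\times\R$ be the Fourier
variable. For $k\neq0$ put
\[
  s=t-\frac{\xi}{k},\qquad n=\frac{(s,1)}{\sqrt{1+s^2}},\qquad
  h=n_1n_2=\frac{s}{1+s^2},
\]
and for $k=0$ put $n=e_1$ and $h=0$. The unit vector $n$ is orthogonal to
$(k,\xi-kt)$, so the divergence conditions say that
\[
  \hat v=p_1n,\qquad \hat b=p_2n
\]
for some $p=(p_1,p_2)\in\mathbb C^2$. Since $n\cdot\p_tn=0$, the scalar product
of \eqref{eq:mhd} with $n$ is
\begin{align}\label{eq:p}
\begin{split}
  \p_tp_1&=-hp_1+i\alpha kp_2-\mu\big(k^2+(\xi-kt)^2\big)p_1+n\cdot\hat F,\\
  \p_tp_2&=hp_2+i\alpha kp_1-\mu k^2p_2+n\cdot\hat G.
\end{split}
\end{align}
This system is equivalent to \eqref{eq:mhd}. Indeed, the remaining component of
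the first equation determines the pressure. That of the second holds
automatically, because $\p_tb-b_2e_1$ and $G$ are divergence-free.

The article has three further sections.
\begin{itemize}
\item In Section \ref{sec:lin} we construct the weights and prove the linear
  estimate.
\item In Section \ref{sec:nl} we bound the nonlinearity and finish the proof of
  Theorem \ref{thm:main}.
\item Section \ref{sec:one} is a complement and is not needed for Theorem
  \ref{thm:main}. There we lower the exponent from $\frac32$ to $1$ by changing
  only the linear step.
\end{itemize}

\subsection{Notations and conventions}
The constants $c,C>0$, and those implicit in $\lesssim$ and $\approx$, depend only
on $\alpha$ and $N$. We write $\jap{a}=(1+|a|^2)^{1/2}$. The norm of
$L^2(\T\times\R)$ is $\|\cdot\|$, the real part of its inner product is
$\langle\cdot,\cdot\rangle$, and the Fourier transform is unitary. Multipliers are
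identified with their symbols. The $x$-average of $\varphi$ is $\varphi_=$, and
$\varphi_{\neq}=\varphi-\varphi_=$, so that $\|\varphi_{\neq}\|\le\|\p_x\varphi\|$.

We abbreviate
\[
  U=(v,b),\qquad w=(v_2,b_2),\qquad \calN=(F,G),
\]
and let $2\times2$ matrices act on the pair $U$ blockwise. The dissipation of one
mode is
\[
  d=\mu\big(k^2+(\xi-kt)^2\big)|p_1|^2+\mu k^2|p_2|^2 .
\]
Note that $w_==0$, and that for $k\neq0$
\[
  |\hat w|^2=\jap s^{-2}|p|^2,\qquad
  d=\mu k^2\big(\jap s^2|p_1|^2+|p_2|^2\big)\ge\mu|p|^2 .
\]
Given a function $\rho=\rho(t)\ge1$, our Sobolev weight is
\[
  A=W^N,\qquad W=\big(1+\rho(t)^2k^2+\xi^2\big)^{\frac12}\ge\jap\zeta .
\]

\section{Linear stability}\label{sec:lin}

Set
\[
  \beta=2-\frac1\alpha\in(0,2),\qquad
  \lambda=\frac{\beta\mu}{8(N+8)},\qquad \rho(t)=e^{\lambda t}.
\]
Let $S=I$ for $k=0$. For $k\neq0$ let
\begin{equation}\label{eq:S}
  S=m\begin{pmatrix}1&-ig\\ ig&1\end{pmatrix},\quad
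  g=\frac{s}{\alpha k(2+s^2)},\quad
  m=e^{-16(\arctan s-\arctan\lambda s)} .
\end{equation}
The first arctangent in $m$ produces damping near the critical time $s=0$. The
second brings $m$ back to $1$, slowly enough for the horizontal dissipation to
compensate.

\begin{prop}[Linear stability]\label{prop:lin}
These weights have the following properties.
\begin{enumerate}
\item[(a)] $0<\lambda\le1$, $\rho(0)=1$ and $\rho(t)\ge\max(1,\lambda t)$.
\item[(b)] $S$ is Hermitian and $cI\le S\le CI$. Moreover, $S=I$ for $k=0$, and
  $|S-I|\lesssim(1+\lambda|s|)^{-1}$ for $k\neq0$.
\item[(c)] Every solution of \eqref{eq:p} with $F=G=0$ satisfies
  \[
    \p_t\big(A^2\,Sp\cdot\bar p\big)\le-cA^2\big(d+|\hat w|^2\big).
  \]
\end{enumerate}
\end{prop}

\begin{proof}
Property (a) is clear. For $k=0$ the weight $A$ is constant in time and
$\p_t|p|^2=-2d$, so we may assume $k\neq0$. Since $\alpha>\frac12$ and
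$\lambda\le1$,
\[
  |g|\le\min\Big(\frac1{\sqrt2},\frac2{|s|}\Big),\qquad
  |\arctan s-\arctan\lambda s|\le\min\Big(\frac\pi2,\frac1{\lambda|s|}\Big).
\]
This gives (b). It also shows that $Sp\cdot\bar p=mq$, where
\begin{equation}\label{eq:q}
  q=|p|^2-2gX,\qquad X=\im(p_1\bar p_2),\qquad \tfrac14|p|^2\le q\le2|p|^2 .
\end{equation}

For (c), we obtain from \eqref{eq:p} that
\begin{align}\label{eq:identities}
\begin{split}
  \p_t|p|^2&=2h\big(|p_2|^2-|p_1|^2\big)-2d,\\
  \p_tX&=\alpha k\big(|p_2|^2-|p_1|^2\big)-\mu k^2(2+s^2)X,
\end{split}
\end{align}
and hence
\[
  \p_tq=-2d+\frac{2\mu ks}{\alpha}X
  +\frac{2s\,(|p_2|^2-|p_1|^2)}{(1+s^2)(2+s^2)}-2X\p_tg .
\]
The second term on the right is at most
$\frac\mu\alpha(k^2s^2|p_1|^2+|p_2|^2)\le\frac1\alpha d$. The third is at most
$\jap s^{-2}|p|^2$. The fourth is at most $2\jap s^{-2}|p|^2$, because
$|\p_tg|\le\alpha^{-1}(2+s^2)^{-1}$. Thus
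\begin{equation}\label{eq:qdot}
  \p_tq\le-\beta d+3\jap s^{-2}|p|^2 .
\end{equation}
The scalar weights satisfy
\begin{equation}\label{eq:log}
  \p_t\log(A^2m)=-\frac{16}{\jap s^2}+\frac{16\lambda}{1+\lambda^2s^2}
  +2N\,\frac{\rho'}{\rho}\,\frac{\rho^2k^2}{W^2},
\end{equation}
and the last two terms add up to at most $2(N+8)\lambda=\beta\mu/4$. Combining
this with \eqref{eq:q}, \eqref{eq:qdot} and $\mu|p|^2\le d$, we find
\begin{align*}
  \p_t(A^2mq)
  &\le A^2m\Big(-\beta d+(3-4)\jap s^{-2}|p|^2+\tfrac12\beta\mu|p|^2\Big)\\
  &\le-A^2m\big(\tfrac12\beta d+|\hat w|^2\big).
\end{align*}
Since $m\approx1$, this proves (c).
\end{proof}

\section{The energy inequality and proof of the theorem}\label{sec:nl}

In this section we use only the properties (a)--(c) of the weights, until we
insert the value of $\lambda$ at the end of the proof of Theorem \ref{thm:main}.
Define
\begin{align*}
  E&=\langle SAU,AU\rangle\approx\|AU\|^2,\\
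  D&=\mu\|A\nabla_tv\|^2+\mu\|A\p_xb\|^2+\|Aw\|^2 .
\end{align*}
One estimate covers all nonlinear terms.

\begin{prop}[Control of the nonlinear error]\label{prop:nl}
Let $v,b$ be real $L^2$ vector fields with compact Fourier support and
$\nabla_t\cdot v=\nabla_t\cdot b=0$. Then
\[
  |\langle SAU,A\calN\rangle|\lesssim
  \|AU\|\,\|A\p_xU\|\,\big(\|A\p_xU\|+\lambda^{-1}\|Aw\|\big).
\]
\end{prop}

We first deduce the theorem, and then prove the proposition in the two
subsections below.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Restrict \eqref{eq:p} and the data to $|\zeta|\le R$, and set $p=0$ elsewhere.
This is a locally Lipschitz ordinary differential equation in $L^2$, and it keeps
$U$ real. Since $SAU$ consists of divergence-free fields with frequencies in
$|\zeta|\le R$, the terms $n\cdot\hat F$ and $n\cdot\hat G$ contribute exactly
$2\langle SAU,A\calN\rangle$ to $\frac{d}{dt}E$. We have
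$\|A\p_xU\|^2\le\mu^{-1}D$ and $\|Aw\|^2\le D$. Hence (c) and Proposition
\ref{prop:nl} give
\begin{equation}\label{eq:energy}
  \frac{d}{dt}E+cD\le KE^{\frac12}D,\qquad
  K=C\big(\mu^{-1}+\lambda^{-1}\mu^{-\frac12}\big).
\end{equation}
Moreover $E(0)\lesssim\eps^2$, because $\rho(0)=1$. Suppose that
\begin{equation}\label{eq:small}
  \eps\le c_1\min\big(\mu,\lambda\mu^{\frac12}\big),
\end{equation}
with $c_1=c_1(\alpha,N)$ so small that $KE(0)^{1/2}\le c/4$. As long as
$KE^{1/2}\le c/2$, the energy does not increase, so by continuity this condition
never fails. The truncated solution is therefore global, and
\[
  E(t)+\frac c2\int_0^tD\,d\tau\le E(0)\lesssim\eps^2\qquad\text{for all }t\ge0 .
\]
As $A\ge\jap\zeta^N$, this is \eqref{eq:bounds}, uniformly in $R$.

The truncation is removed in the usual way. By the equation, $\p_tU$ is bounded
in $L^\infty(0,T;L^2)$ for each $T$, uniformly in $R$. By the Rellich and
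Arzel\`a--Ascoli theorems, the truncated solutions converge along a sequence
$R\to\infty$ in $C([0,T];H^2_{loc})$ for every $T$. The limit solves
\eqref{eq:mhd} and satisfies \eqref{eq:bounds} by weak lower semicontinuity. If
$U$ and $U+Z$ are two solutions in $L^\infty_{loc}H^N$, the $L^2$ estimate gives
$\frac{d}{dt}\|Z\|^2\lesssim(1+\|\nabla_tU\|_{L^\infty})\|Z\|^2$. Since $N>2$,
uniqueness follows.

Finally, $\lambda\approx\mu\le1$, so \eqref{eq:small} holds if
$\eps\le c_0\mu^{3/2}$ with $c_0$ small.
\end{proof}

\subsection{Product and commutator estimates}

\begin{lemma}\label{lem:prod}
Uniformly in $t\ge0$,
\begin{align}
  \|A(\varphi\psi)\|+\|[A,\varphi]\psi\|&\lesssim\|A\varphi\|\,\|A\psi\|,
  \label{eq:prod}\\
  \|[A,\varphi]\p_y^t\psi\|&\lesssim\lambda^{-1}\|A\varphi\|\,\|A\psi\|.
  \label{eq:comm}
\end{align}
\end{lemma}

\begin{proof}
Since $N>2$, the Cauchy--Schwarz inequality gives
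\begin{equation}\label{eq:L1}
  \|W\hat\varphi\|_{L^1}\le\|\jap\zeta^{1-N}\|_{L^2(\Z\times\R)}\|A\varphi\|
  \lesssim\|A\varphi\| .
\end{equation}
Let $W_1$, $W_2$ and $W$ be the values of the weight at the frequency of
$\varphi$, at the frequency $(l,\eta)$ of $\psi$, and at their sum. The triangle
inequality gives $|W-W_2|\le W_1$. Hence $W^N\lesssim W_1^N+W_2^N$, and
\eqref{eq:prod} follows from Young's convolution inequality and \eqref{eq:L1}.

By (a) we have $|\eta-lt|\le|\eta|+\lambda^{-1}\rho|l|\le2\lambda^{-1}W_2$. The
mean value theorem then yields
\begin{align*}
  |W^N-W_2^N|\,|\eta-lt|&\lesssim\lambda^{-1}W_1W_2(W_1+W_2)^{N-1}\\
  &\lesssim\lambda^{-1}\big(W_1^NW_2+W_1W_2^N\big),
\end{align*}
and \eqref{eq:comm} follows in the same way.
\end{proof}

\subsection{Estimate of the nonlinear error}

\begin{proof}[Proof of Proposition \ref{prop:nl}]
The symmetric matrices
\[
  Q_j=\begin{pmatrix}-v_j&b_j\\ b_j&-v_j\end{pmatrix},\qquad j=1,2,
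\]
satisfy $\p_xQ_1+\p_y^tQ_2=0$, and
\[
  \calN=Q_1\p_xU+Q_2\p_y^tU=\p_x(Q_1U)+\p_y^t(Q_2U).
\]
Observe that $Q_2$ involves only $w$. We write $S=I+(S-I)$ and use the first
expression for $\calN$ with $I$, and the second with $S-I$.

The operator $Q_1\p_x+Q_2\p_y^t$ is skew-symmetric, so
\[
  \langle AU,A\calN\rangle
  =\big\langle AU,\,[A,Q_1]\p_xU+[A,Q_2]\p_y^tU\big\rangle .
\]
Both $\p_xU$ and $Q_2$ have zero $x$-average. The right-hand side therefore equals
\begin{align*}
  &\big\langle AU_{\neq},\,[A,Q_1]\p_xU+[A,Q_2]\p_y^tU\big\rangle\\
  &\qquad+\big\langle AU_=,\,[A,Q_{1,\neq}]\p_xU+[A,Q_2]\p_y^tU_{\neq}\big\rangle .
\end{align*}
By Lemma \ref{lem:prod} this is bounded by a constant times
\[
  \|AU\|\,\|AU_{\neq}\|\,\big(\|A\p_xU\|+\lambda^{-1}\|Aw\|\big),
\]
which suffices since $\|AU_{\neq}\|\le\|A\p_xU\|$.

Now let $Y=(S-I)AU$. For $k\ne0$ we have $|\xi-kt|=|k||s|$, so (b) implies
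\[
  \|Y\|\lesssim\|A\p_xU\|,\qquad \|\p_y^tY\|\lesssim\lambda^{-1}\|A\p_xU\| .
\]
An integration by parts, the Leibniz rule and \eqref{eq:prod} give
\begin{align*}
  |\langle Y,A\calN\rangle|
  &\le\|Y\|\,\|A\p_x(Q_1U)\|+\|\p_y^tY\|\,\|A(Q_2U)\|\\
  &\lesssim\|A\p_xU\|^2\|AU\|+\lambda^{-1}\|A\p_xU\|\,\|Aw\|\,\|AU\| .\qedhere
\end{align*}
\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

\section{Improvement of the threshold}\label{sec:one}

The estimates leading to the exponent $\frac32$ were expected in \cite{KZ} to be
optimal. Condition \eqref{eq:small} shows that the exponent drops to $1$ if
(a)--(c) can be achieved with $\lambda\approx\mu^{1/2}$. This is possible because,
for $|s|\lesssim\mu^{-3/4}$, the magnetic coupling passes enough viscous damping
from $p_1$ to $p_2$. As is usual in hypocoercivity \cite{Vil}, we capture this by
a further small mixed term.

\begin{theorem}\label{thm:one}
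Theorem \ref{thm:main} remains true, with a smaller $c_0$, under the assumption
$\eps\le c_0\mu$.
\end{theorem}

\begin{proof}
Let $\theta=\beta/100$ and $\delta=\theta/(32+12N)$, and now set
\[
  \lambda=\delta\mu^{\frac12},\qquad
  \rho(t)=e^{\delta\mu t}\min\big(e^{\lambda t},\mu^{-\frac12}\big),\qquad
  r=\frac{\mu^{1/2}}{1+\mu^{3/2}s^2}.
\]
Define $S$ by \eqref{eq:S} with this $\lambda$, and with $g$ replaced in the
matrix by $\tilde g=g+\frac{\theta r}{\alpha k}$. The minimum in $\rho$ switches at
$t_*=\lambda^{-1}\log\mu^{-1/2}$. There is $\mu_0=\mu_0(\alpha,N)\in(0,1)$ such that
\begin{equation}\label{eq:mu0}
  \max\big(\lambda^{-1},\,t_*,\,\rho(t_*)\big)\le\mu^{-\frac34}
  \qquad\text{for }\mu\le\mu_0 .
\end{equation}
For $\mu\ge\mu_0$ the claim follows from Theorem \ref{thm:main}, so let
$\mu\le\mu_0$. By Section \ref{sec:nl} and \eqref{eq:small}, it suffices to verify
(a), (b) and, for $t\neq t_*$, (c). As before, we may assume $k\neq0$.

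Property (a) follows from $e^a\ge\max(1,a)$ for $a\ge0$. Next,
$|\tilde g|\le2^{-1/2}+2\theta<\frac34$ and
$|s\tilde g|\lesssim\mu^{-1/4}\le\lambda^{-1}$. This gives (b), and shows that
$\tilde q=|p|^2-2\tilde gX$ obeys the bounds in \eqref{eq:q}.

For (c) we use the elementary inequalities
\[
  |\p_tr|\le r,\qquad \mu\jap s^2r\le1,\qquad
  2r\le\mu\jap s^2+\jap s^{-2}.
\]
Together with \eqref{eq:identities} and $\alpha>\frac12$, they yield
\begin{align*}
  \p_t\Big(-\frac{2rX}{\alpha k}\Big)
  &\le2r\big(|p_1|^2-|p_2|^2\big)+4r\big(2\mu|k|\jap s^2+1\big)|p_1||p_2|\\
  &\le2r|p_1|^2-r|p_2|^2+4r\big(2\mu|k|\jap s^2+1\big)^2|p_1|^2\\
  &\le-r|p|^2+11r|p_1|^2+32d\\
  &\le-r|p|^2+38d+6\jap s^{-2}|p|^2 .
\end{align*}
Adding $\theta$ times this to \eqref{eq:qdot}, we obtain
\begin{equation}\label{eq:qtilde}
  \p_t\tilde q\le-\tfrac12\beta d-\theta r|p|^2+\tfrac72\jap s^{-2}|p|^2 .
\end{equation}

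It remains to bound the two positive terms in \eqref{eq:log}. We claim that
\[
  \frac{\lambda}{1+\lambda^2s^2}\le\delta r,\qquad
  \frac{\rho'}{\rho}\,\frac{\rho^2k^2}{W^2}\le\delta\mu+3\delta r .
\]
The first inequality holds because $\lambda\ge\mu^{3/4}$. The second is clear for
$t>t_*$, where $\rho'/\rho=\delta\mu$. For $t<t_*$ we have
$\rho'/\rho=\delta\mu+\lambda$, and it follows because \eqref{eq:mu0} implies
\[
  1+\mu^{\frac32}s^2\le1+2\mu^{\frac32}t^2+2\mu^{\frac32}\frac{\xi^2}{k^2}
  \le3+\frac{2\xi^2}{\rho^2k^2}\le\frac{3W^2}{\rho^2k^2}.
\]
By the choice of $\delta$, we conclude that
$\p_t\log(A^2m)\le-16\jap s^{-2}+\frac\theta2(r+\mu)$. With \eqref{eq:qtilde} and
$\frac14|p|^2\le\tilde q\le2|p|^2$, this gives
\[
  \p_t(A^2m\tilde q)\le-A^2m\big(\tfrac14\beta d+\tfrac12|\hat w|^2\big),
\]
which is (c).
\end{proof}

We do not claim that the exponent $1$ is optimal.

\end{document}
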